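\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\sG}{\mathscr G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ca}{\check\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{$q$-Opers, $QQ$-systems, and Wronskians for Kac--Moody groups}
\author{Claude}
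\date{Autonomous unpublished manuscript}

\begin{abstract}
Koroteev and Zeitlin matched nondegenerate $(G,q)$-Wronskians with a class of nondegenerate $Z$-twisted Miura $(G,q)$-opers. We remove the nondegeneracy conditions from this correspondence, and extend it from simple groups and regular twists to all symmetrizable Kac--Moody groups and all twists in the torus. Polynomial Wronskians correspond to the $Z$-twisted Miura opers satisfying an explicit local condition. Unless an imaginary root is resonant, their principal minors are exactly the polynomials that extend to a solution of the full $QQ$-system. For nonresonant twists this includes every nondegenerate solution of the $QQ$-system. For such twists, and separated singularities, we prove that polynomial Wronskians are counted by Euler characteristics of Nakajima quiver varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
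\tableofcontents

\section{Introduction}

An oper is a connection in a prescribed position relative to a Borel reduction \cite{DS,BD}. The $q$-difference version of this notion, developed in \cite{KSZ} for $SL(N)$ and in \cite{FKSZ} for simple simply connected $G$, gives a geometric meaning to Bethe equations of XXZ type. The link between the two is the $QQ$-system
\begin{equation}\label{qq}
t_iQ_i(z)\wt Q_i(qz)-Q_i(qz)\wt Q_i(z)=\La_i(z)\prod_{j<i}Q_j(qz)^{-a_{ji}}\prod_{j>i}Q_j(z)^{-a_{ji}}.
\end{equation}
Here $(a_{ij})$ is the Cartan matrix, the polynomials $\La_i$ record the singularities of the oper, and $t_i=\alpha_i(Z)$ for the twist $Z$. As in \cite{FKSZ}, the number $q\in\C^\times$ is not a root of unity.

A solution of \eqref{qq} gives only a \emph{Miura--Pl\"ucker} oper, that is, one equivalent to the constant $Z$ on a two-dimensional piece of each fundamental representation. To obtain a $Z$-twisted oper, the authors of \cite{FKSZ} apply B\"acklund transformations along a reduced word for the longest Weyl group element, assuming that nondegeneracy survives every step. The Weyl translates of \eqref{qq} form the \emph{full $QQ$-system}. For $SL(N)$, determinant formulas make this assumption unnecessary \cite{KZ1}.

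For general simple $G$, Koroteev and Zeitlin \cite{KZ2} replaced determinants by generalized minors of a group-valued function, the \emph{$(G,q)$-Wronskian}. Their main theorem \cite[\S4.3]{KZ2} is a bijection between classes of nondegenerate Wronskians and those nondegenerate $Z$-twisted Miura opers for which the zeros of the full $QQ$-system avoid the $q$-orbits of the zeros of the $\La_i$. They assume $t_i\notin q^\Z$. Both sides of this bijection carry conditions on all the polynomials of the full system.

In this paper $G$ is any symmetrizable Kac--Moody group. Call a positive root $\beta$ \emph{resonant} if $\beta(Z)\in q^\Z$, and normalize the $Q_i$ so that $Q_i(0)\ne0$. We prove three results.

First, the correspondence holds for every $Z$ and without nondegeneracy (Theorem \ref{main}). Polynomial Wronskians, taken modulo the symmetries of the twist, correspond to the $Z$-twisted Miura opers satisfying a local condition at the zeros of the $Q_i$. At an isolated simple zero this condition is the Bethe equation. If no imaginary root is resonant, which is no restriction for finite-dimensional $G$, these are exactly the opers whose $Q_i$ extend to a polynomial solution of the full $QQ$-system.

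Second, the local condition holds as soon as $Q_i$ and $\wt Q_i$ are coprime for each $i$. If moreover $\beta(Z)q^k\neq1$ for all nonsimple positive roots $\beta$ and all $k\ge0$, the oper is automatically $Z$-twisted and has a polynomial Wronskian (Theorem \ref{coprime}). Nothing is assumed about the other members of the full system. Examples show that none of these hypotheses can be dropped. In particular, the condition $t_i\notin q^\Z$ alone does not make a nondegenerate Miura--Pl\"ucker oper $Z$-twisted, even for $SL(3)$.

Third, we count the objects in the correspondence (Theorem \ref{count}). Suppose that no root is resonant, that $\La_i(0)\neq0$, and that no two zeros of $\prod\La_i$ differ by a nontrivial power of $q$. Repeated zeros are allowed. For a symmetric Cartan matrix, the polynomial Wronskians with $\deg\La_i=\lambda_i$ and $\deg Q_i=d_i$ then form a finite local complete intersection, whose length is the Euler characteristic of the quiver variety $\fM(d,\lambda)$. In the symmetrizable case the length is a finite sum of such Euler characteristics.

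Several earlier works are close to these statements. B\"acklund transformations come from the reproduction procedure of Mukhin and Varchenko, who treated the untwisted XXX equations of finite type in \cite{MV1}; see \cite{KV} for affine type $A$. Theorem \ref{coprime} implies a $q$-difference analogue of their conjecture that off-diagonal fertile tuples are super-fertile \cite{MV2}. Differential Miura--Pl\"ucker opers of finite type are studied in \cite{BSZ}. Finite-type Wronskians have since been related to cluster algebras \cite{FL} and to the ODE/IM correspondence \cite{Z}. The count of Wronskians is known in the rational type $A$ setting \cite{MTV,CLV}, and a completeness conjecture for the extended $Q$-system \cite{ESV} of type $D$ is made in \cite{EV}. The answer in Theorem \ref{count} is the one predicted by the Bethe/gauge correspondence \cite{NS,AO}.

For infinite Weyl groups there is no longest element, and the extremal minors need not determine a flag. We work instead with finite segments of a $q$-orbit, along which the oper flag moves by a product of $SL(2)$ matrices. The count is obtained by letting the twist tend to zero and adapting the characterization of $q$-characters due to Frenkel--Mukhin \cite{FM} and Nakajima \cite{N2}.

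\medskip
\noindent\textbf{Future Directions.} We do not count Wronskians at resonant twists, and for singularities in special position we prove only finiteness and an upper bound for the primitive ones. We also do not decide whether all Wronskians are nondegenerate and of multiplicity one for generic parameters.

\medskip
\noindent\textbf{Structure of the Paper.} Section \ref{s2} collects facts about Kac--Moody groups. Section \ref{s3} introduces the local condition and derives it from $QQ$-systems. Section \ref{s4} proves the correspondence, and Section \ref{s5} the count.

\section{Group-theoretic preliminaries}\label{s2}

\subsection{Kac--Moody groups}
Let $\mathfrak g$ be the Kac--Moody algebra of a symmetrizable $r\times r$ generalized Cartan matrix $a_{ij}=\langle\alpha_j,\ca_i\rangle$. It has Chevalley generators $e_i,f_i$, and its Weyl group $W$ has simple reflections $w_i$. Let $V_i$ be the irreducible module with highest weight $\omega_i$ and highest vector $\nu_i$, and let $\wh V_i$ be the direct product of its weight spaces.

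For a field $F\supset\C$, the minimal simply connected Kac--Moody group $G(F)$ is generated by the images of homomorphisms $\iota_i:SL_2(F)\to G(F)$. Put
\[
x_i(a)=\iota_i\mat1a01,\quad y_i(a)=\iota_i\mat10a1,\quad a^{\ca_i}=\iota_i\mat a00{1/a},\quad s_i(a)=\iota_i\mat0{-1/a}a0 .
\]
Let $H,N_\pm,B_\pm$ be the usual subgroups. We use the following standard facts \cite{PK,Mar}.
\begin{enumerate}
\item[(G1)] $G=\bigsqcup_wB_-wB_+$. If $\ell(w_iw)<\ell(w)$, then $B_-w_iB_-wB_+=B_-w_iwB_+$. If $\ell(ww_i)<\ell(w)$, then $B_-wB_+w_iB_+=B_-ww_iB_+$.
\item[(G2)] $N_+=x_i(F)\ltimes U_i$, where $U_i$ is normalized by $H$ and $\iota_i(SL_2)$. The elements $x_i(a)$ and $y_j(b)$ commute for $i\ne j$.
\item[(G3)] $N_+s_1(a_1)N_+\cdots N_+s_r(a_r)N_+=N_+s_1(a_1)\cdots s_r(a_r)N_+$.
\end{enumerate}

Let $\wh N_-(F)=\exp\prod_{\beta>0}(\mathfrak g_{-\beta}\otimes F)$. We write $\wh G(F)=\wh N_-(F)G(F)$, a set of operators from $\bigoplus V_i$ to $\bigoplus\wh V_i$, with scalars extended to $F$ in each weight space. In finite type $\wh G=G$. The generalized minor $\Delta_{w\omega_i,\omega_i}(g)$ is the coordinate of $g\nu_i$ along the extremal vector of weight $w\omega_i$. We abbreviate the principal minor $\Delta_{\omega_i,\omega_i}$ to $\Delta_i$.

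Let $K=\C(z)$, and let $\cO_p\subset K$ be the local ring at $p$. A vector is regular at $p$, or polynomial, if all its weight components are. The same words apply to $n\in\wh N_-(K)$ through $\log n$.

\begin{Lem}\label{reg}
An element $n\in\wh N_-(K)$ is determined by the vectors $n\nu_i$. If they are all regular at $p$, then so is $n$.
\end{Lem}
\begin{proof}
The map $\xi\mapsto(\xi\nu_i)_i$ is injective on $\mathfrak n_-$. Indeed, a nonzero root vector of least height in its kernel has height at least two and commutes with all $e_j$, which contradicts \cite[Lemma 1.5]{Kac}. This gives the first claim. If $n$ is not regular, write $n=n_0\exp(\xi+\cdots)$, where $n_0$ is regular, $\xi$ is homogeneous in height and not regular, and the dots have greater height. Then $n_0^{-1}n\nu_i=\nu_i+\xi\nu_i+\cdots$ fails to be regular for some $i$.
\end{proof}

\subsection{Products along the Coxeter word}
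An integer used as a node of the Dynkin diagram is read modulo $r$; thus $\nu_k,\iota_k,a_{lk}$ make sense for all $k,l\ge1$. Given arbitrary sequences $Q_k,\La_k\in F^\times$, $k\ge1$, define
\begin{gather*}
P_k=\La_k\prod_{k<l<k+r}Q_l^{-a_{lk}},\qquad \varphi_k=\frac{P_k}{Q_kQ_{k+r}},\qquad h_k=\prod_{k<l\le k+r}Q_l^{\ca_l},\\
M_k=\iota_k\begin{pmatrix}Q_{k+r}/Q_k&0\\ \La_k&Q_k/Q_{k+r}\end{pmatrix},\qquad Y_k=y_1(\varphi_1)\cdots y_k(\varphi_k).
\end{gather*}
Then $h_{k-1}M_k=y_k(\varphi_k)h_k$, so $h_0M_1\cdots M_k=Y_kh_k$. Since $\iota_j(SL_2)$ fixes $\nu_i$ for $j\neq i$, the vector
\[
\psi_l=Y_kh_k\nu_l\qquad(k<l\le k+r)
\]
does not depend on the choice of $k\ge0$. Its highest coordinate is $Q_l$. The form of $M_k$ gives a version of the $\Psi$-system \cite{MRV}:
\begin{equation}\label{wedge}
\psi_k\wedge\psi_{k+r}=\La_k\,Y_{k-1}h_{k-1}(\nu_k\wedge f_k\nu_k).
\end{equation}
The vector $\nu_k\wedge f_k\nu_k$ is fixed by $N_+$ and has weight $2\omega_k-\alpha_k$. If $\psi_l'$ denotes the coordinate of $\psi_l$ along $f_l\nu_l$, the highest component of \eqref{wedge} is
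\begin{equation}\label{locqq}
Q_k\psi'_{k+r}-Q_{k+r}\psi'_k=P_k .
\end{equation}

\begin{Lem}\label{prod}
1) Let $u\in N_+$, and let $g_k\in\iota_k(SL_2(F))$ have lower left entry $\La_k$. If $\Delta_k(h_0ug_1\cdots g_k)=Q_{k+r}$ for $k\le L$, then $h_0ug_1\cdots g_k\in Y_kh_kN_+$ for $k\le L$.

2) Let $F=K$ and $p\in\C$. There are $g_k\in\iota_k(SL_2(\cO_p))$ and $D_l\in K^\times$ such that $Y_kh_k\in g_1\cdots g_k\prod_{k<l\le k+r}D_l^{\ca_l}\,N_+(K)$ for all $k$.
\end{Lem}
\begin{proof}
1) By induction and (G2), $h_0ug_1\cdots g_k\in Y_{k-1}h_{k-1}x_k(c)g_kN_+$ for some $c$. The matrix $x_k(c)g_k$ has lower left entry $\La_k$, and the hypothesis forces its upper left entry to be $Q_{k+r}/Q_k$. So it lies in $M_kN_+$.

2) By (G2) and the Iwasawa decomposition of $SL_2(K)$, we have $B_+(K)M_k\subset\iota_k(SL_2(\cO_p))B_+(K)$. Use this inductively. Step $k$ changes only the $k$-th coordinate of the torus factor, since $M_k$ and $g_k$ fix the other highest vectors.
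\end{proof}

\section{Miura $(G,q)$-opers and the full $QQ$-system}\label{s3}

\subsection{Miura opers and twists}
The twist enters only through $t_i=\alpha_i(Z)$, and we allow any $t\in(\C^\times)^r$. For $\beta=\sum\beta_i\alpha_i$ put $t^\beta=\prod t_i^{\beta_i}$. We call $t$ \emph{nonresonant} if $t^\beta\notin q^\Z$ for every root $\beta$, real or imaginary. Define an operator $\tau$ by
\[
\tau\big(f(z)v\big)=t^\beta f(qz)v\qquad\text{for $v\in V_i$ of weight $\omega_i-\beta$}.
\]
We write $g^\tau=\tau g\tau^{-1}=Z^{-1}g(qz)Z$.

Fix nonzero polynomials $\La=(\La_1,\dots,\La_r)$. For $Q=(Q_1,\dots,Q_r)\in(K^\times)^r$, apply the notation of Section \ref{s2} to the sequences
\[
Q_{i+rm}(z)=Q_i(q^mz),\qquad \La_{i+rm}(z)=t_i^m\La_i(q^mz)\qquad(1\le i\le r,\ m\ge0).
\]
Then $P_i$ is the right side of \eqref{qq}.

\begin{Def}
The \emph{Miura $(G,q)$-oper} of $Q$ is the operator $\nabla=Y_r\tau$. It is \emph{$Z$-twisted} if $n\nabla=\tau n$ for some $n\in\wh N_-(K)$.
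\end{Def}

We have $h_0^{-1}\nabla h_0=M_1\cdots M_r\tau$. In finite type, $M_1\cdots M_rZ^{-1}$ is the inverse of the connection $A(z)$ of \cite{KZ2}, after multiplying the $\La_i$ by nonzero constants and numbering the nodes as in the inverse Coxeter element. Modulo the commutator subgroup of $\wh N_-$, the equation $n\nabla=\tau n$ becomes $\varphi_i=t_i\rho_i(qz)-\rho_i(z)$. This is the Miura--Pl\"ucker condition, and it is \eqref{qq} with $\wt Q_i=\rho_iQ_i$. Note also that
\begin{equation}\label{iter}
\nabla^m=Y_{rm}\tau^m,\qquad \psi_{i+rm}=\nabla^m(Q_i\nu_i).
\end{equation}

\subsection{B\"acklund transformations}
\begin{Def}
A \emph{solution of the full $QQ$-system} is a family $(Q^w)_{w\in W}$ of $r$-tuples of nonzero polynomials with the following properties, for all $w$ and $i$. For $j\neq i$, the polynomial $Q_j^{ww_i}$ is proportional to $Q_j^w$. The $i$-th equation \eqref{qq} holds with $Q$ replaced by $Q^w$, $t_i$ by $t^{w\alpha_i}$, and $\wt Q_i$ by a constant multiple of $Q_i^{ww_i}$. We say that the family extends $Q=Q^1$.
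\end{Def}

The first part of the next lemma is the transformation of \cite{MV1,FKSZ}.

\begin{Lem}\label{back}
Suppose $\wt Q_i\in K$ solves the $i$-th equation \eqref{qq}. Put $\rho=\wt Q_i/Q_i$, $b=x_i(-1/\rho)\rho^{-\ca_i}$ and $s=s_i(1)$. Let $Q'$ be $Q$ with $Q_i$ replaced by $\wt Q_i$, and let $t'^\beta=t^{w_i\beta}$.

1) We have $b(Q'_j\nu_j)=Q_j\nu_j$. On $V_j$ we have $b^{-1}\nabla b=t_i^{\delta_{ij}}\nabla'$, where $\nabla'$ is the oper of $Q'$ with twist $t'$ and with the $\La_l$ multiplied by nonzero constants.

2) Suppose $\tau n=un\nabla$, where $n,u\in\wh N_-(K)$, $u^\tau=u$, and the $f_i$-coordinates of $\log n$ and $\log u$ are $\rho$ and $0$. Then $n'=s^{-1}nb$ and $u'=s^{-1}us$ lie in $\wh N_-(K)$, $u'$ commutes with $\tau'$, and $\tau'n'=u'n'\nabla'$.
\end{Lem}
\begin{proof}
Put $\rho_1=t_i\rho(qz)$, so that $\varphi_i=\rho_1-\rho$. In $SL_2$ one has
\[
x_i(1/\rho)\,y_i(\varphi_i)\,x_i(-1/\rho_1)=y_i(\varphi_i\rho/\rho_1)\,(\rho_1/\rho)^{\ca_i}.
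\]
Since $x_i$ commutes with the other $y_j$, it follows that
\[
b^{-1}\nabla b=\prod_{j<i}y_j(\rho^{-a_{ij}}\varphi_j)\cdot y_i\Big(\frac{\varphi_i}{\rho\rho_1}\Big)\cdot\prod_{j>i}y_j(\rho_1^{-a_{ij}}\varphi_j)\cdot t_i^{\ca_i}\tau .
\]
The arguments are constant multiples of the functions $\varphi_j$ of $Q'$, and $t_i^{\ca_i}\tau=t_i^{\delta_{ij}}\tau'$ on $V_j$. This proves 1). For 2), write $n=n_1y_i(\rho)$. Both $n_1$ and $u$ lie in $\exp\prod_{\beta\ne\alpha_i}\mathfrak g_{-\beta}(K)$, which $s$ normalizes. Now use $s^{-1}y_i(\rho)b=y_i(-1/\rho)$ and $s^{-1}\tau s=t_i^{\ca_i}\tau$.
\end{proof}

\subsection{The local condition}
Let the $Q_i$ be nonzero polynomials. A point $p\in\C^\times$ is \emph{free} if none of $Q_1,\dots,Q_r$ vanishes there.

\begin{Def}
The tuple $Q$ is \emph{admissible} if all the vectors $\psi_k$ are regular at every free point. It is \emph{primitive} if in addition they are nonzero at every free point.
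\end{Def}

A \emph{window} is a segment $p,qp,\dots,q^mp$ with free ends. We call it admissible if $\psi_k$ is regular at $p$ for $k\le rm+r$.

\begin{Lem}\label{win}
1) For an admissible window, $Y_{rm}$ is regular at $p$. A window cut in two at a free point is admissible if and only if both parts are. Consequently, $Q$ is admissible as soon as each of its zeros in $\C^\times$ lies in an admissible window.

2) Admissibility is invariant under rescaling $z$. Multiply the $Q_i$ and $\La_i$ by monomials, so that $\varphi_i$ is multiplied by $c_iz^{m_i}$. The new data are admissible for $t$ if and only if the old data are admissible for $(t_iq^{m_i})_i$.

3) Admissibility passes to limits of polynomials of bounded degree, provided the limiting $Q_i,\La_i,t_i$ are nonzero.
\end{Lem}
\begin{proof}
1) The first claim follows from Lemma \ref{reg}. By \eqref{iter}, $\psi_{k+rm}=Y_{rm}\tau^m\psi_k$, which gives the second. Windows with $m=1$ are always admissible. Cutting at all free points gives the third claim.

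2) Invariance under rescaling is clear. The two sequences $Y_k$ in the second claim are conjugate by the operator that multiplies the weight space $\omega_j-\beta$ by $\prod(c_iz^{m_i})^{\beta_i}$. This operator is regular and invertible on $\C^\times$.

3) Take a small disc of free points for the limit, with no zero of the denominator of $\psi_k$ on its boundary. The approximating vectors $\psi_k$ are holomorphic on the disc and converge uniformly on its boundary.
\end{proof}

Admissibility is thus a finite set of conditions, indexed by the strings of consecutive zeros of $\prod Q_i$. We now give two sufficient conditions for it.

\begin{Prop}\label{copadm}
Let $(Q,\wt Q)$ be a polynomial solution of \eqref{qq} such that, for each $i$, the polynomials $Q_i$ and $\wt Q_i$ have no common zero in $\C^\times$. Then $Q$ is admissible.
\end{Prop}
\begin{proof}
Put $\wt Q_{i+rm}=t_i^m\wt Q_i(q^mz)$ and $\rho_k=\wt Q_k/Q_k$. Then $Q_k\wt Q_{k+r}-Q_{k+r}\wt Q_k=P_k$ and $\varphi_k=\rho_{k+r}-\rho_k$. Fix a free point $p$, and consider the finite set $S=\{k:Q_k(p)=0\}$.

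There is no pair $k,l\in S$ with $k<l<k+r$ and $a_{lk}\ne0$. For such a pair $P_k(p)=0$ and $\wt Q_k(p)\ne0$, so $k+r\in S$. Then $(l,k+r)$ is another such pair, and $S$ would be infinite.

Put $c_k=x_k(-1/\rho_k)Q_k^{\ca_k}$ for $k\in S$, and $c_k=Q_k^{\ca_k}$ otherwise. In both cases $y_k(\rho_k)c_k\in\iota_k(SL_2(\cO_p))$; in the first case the matrix is $\mat{Q_k}{-1/\wt Q_k}{\wt Q_k}0$. Hence $c_k^{-1}y_k(\varphi_k)c_{k+r}\in\iota_k(SL_2(\cO_p))$. Let
\[
C_k=\prod_{l\in S,\ k<l\le k+r}x_l(-1/\rho_l)\cdot h_k .
\]
The factors $x_l$ commute, because their nodes are pairwise nonadjacent. With $h'=\prod_{k<l<k+r}Q_l^{\ca_l}$, fact (G2) gives
\[
g_k:=C_{k-1}^{-1}y_k(\varphi_k)C_k=h'^{-1}\big(c_k^{-1}y_k(\varphi_k)c_{k+r}\big)h'.
\]
If $k$ or $k+r$ lies in $S$, then $\alpha_k(h')$ is a unit at $p$. Otherwise $g_k=M_k$. Either way $g_k\in\iota_k(SL_2(\cO_p))$. Therefore $\psi_{k+r}=Y_kC_k\nu_k=h_0g_1\cdots g_k\nu_k$ is regular at $p$.
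\end{proof}

\begin{Prop}\label{fulladm}
If $Q$ extends to a solution of the full $QQ$-system, then $Q$ is admissible.
\end{Prop}
\begin{proof}
By Lemma \ref{win} it suffices to treat points $p$ such that all $q^{-l}p$, $l\ge0$, are free. Fix $m$. By Lemma \ref{prod},
\[
\nabla^m(Q_j\nu_j)=D_j\,g\nu_j\qquad(1\le j\le r)
\]
for some $D_j\in K^\times$ and some product $g$ of elements of the groups $\iota_k(SL_2(\cO_p))$. Let $g(p)\in B_-wB_+$. We show that the $D_j$ are regular at $p$ by induction on $\ell(w)$, for all twists and all solutions at once.

If $w=1$, then $\Delta_j(g)$ is a unit at $p$, and $D_j\Delta_j(g)=Q_j(q^mz)$ is regular.

Otherwise choose $i$ with $\ell(w_iw)<\ell(w)$. Replacing $(p,m)$ by $(p/q,m+1)$ replaces $D_j$ by $D_j(qz)$ and $g$ by $Y_rg^\tau$. This changes neither $w$ nor the assertion. So we may assume that all $q^{-l}p$ are also free for $Q^{w_i}$. Apply Lemma \ref{back} with $\wt Q_i$ proportional to $Q_i^{w_i}$. The family $(Q^{w_iv})_{v\in W}$ shows that $Q'$ extends to a solution of the full system. The vector $\nabla'^m(Q'_j\nu_j)$ is a nonzero constant multiple of $D_j\,b^{-1}g\nu_j$. Since $\rho$ is a unit at $p$, the element $b$ is regular there and $b(p)^{-1}\in B_-w_iB_-$. By (G1), $(b^{-1}g)(p)\in B_-w_iwB_+$, and the induction hypothesis applies.
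\end{proof}

\section{$(G,q)$-Wronskians and $Z$-twisted opers}\label{s4}

\subsection{Wronskians and their principal minors}
\begin{Def}
A \emph{$(G,q)$-Wronskian} is an element $\sG\in\wh G(K)$ such that
\[
\tau\sG\nu_i=\sG\,s_1(\La_1)\cdots s_r(\La_r)\,\nu_i,\qquad i=1,\dots,r.
\]
Two Wronskians are in the same \emph{class} if they have the same columns $\Psi_i=\sG\nu_i$. A Wronskian is \emph{polynomial} if its columns are.
\end{Def}

In finite type these are the Wronskians with regular singularities of \cite{KZ2} and their classes, with the scalars $\omega_i(Z)$ absorbed into the $\La_j$. There the extremal Pl\"ucker coordinates of $V_i$ have no common zero on $G/B_+$. So $\Psi_i$ is polynomial as soon as the minors $\Delta_{w\omega_i,\omega_i}(\sG)$ are, which is the polynomiality required in \cite{KZ2}.

\begin{Prop}\label{gauss}
Every Wronskian has nonzero principal minors. The formula $\Psi_i=Q_in\nu_i$ gives a bijection between classes of Wronskians and pairs $(Q,n)\in(K^\times)^r\times\wh N_-(K)$ with $n\nabla=\tau n$.
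\end{Prop}
\begin{proof}
Put $\sG_k=\sG s_1(\La_1)\cdots s_k(\La_k)$ for $0\le k\le r$. Then $\sG_k\nu_j$ equals $\tau\Psi_j$ for $j\le k$, and $\Psi_j$ for $j>k$. For an element of $\wh N_-wB_+$, the highest weight occurring in the image of $\nu_j$ is $w\omega_j$. So all the $\sG_k$ lie in the same cell $\wh N_-wB_+$. By (G1) there is no $k$ with $\ell(ww_k)<\ell(w)$, hence $w=1$.

Thus $\sG=nh_0u$ with $Q_i=\Delta_i(\sG)$ and $u\in N_+(K)$. Lemma \ref{prod}(1) gives $\tau\Psi_i=nY_rh_r\nu_i$. By Lemma \ref{reg} this means $n^\tau=nY_r$, that is, $n\nabla=\tau n$.

For the converse we follow \cite{KZ2}. Since $M_k\in N_+s_k(\La_k)N_+$, fact (G3) gives $M_1\cdots M_r\in u\,s_1(\La_1)\cdots s_r(\La_r)N_+$ for some $u\in N_+(K)$. Then $nh_0u$ is a Wronskian.
\end{proof}

From now on the $Q_i$ are polynomials with $Q_i(0)\ne0$. This is a normalization of the Miura oper: removing a power of $z$ from $Q_i$ only rescales the $\La_j$ and moves powers of $q$ into the twist. Let
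\[
\Gamma=\{\gamma\in\wh N_-(\C[z]):\gamma^\tau=\gamma\}.
\]
Its Lie algebra is the product of the spaces $z^k\mathfrak g_{-\beta}$ with $k\ge0$ and $t^\beta q^k=1$. In particular $\Gamma=1$ for nonresonant $t$.

\begin{Prop}\label{normal}
If $Q$ is admissible, there are $n\in\wh N_-(K)$ and $u\in\Gamma$ such that $\tau n=un\nabla$ and all the vectors $Q_in\nu_i$ are polynomial.
\end{Prop}
\begin{proof}
We construct $u$ and $n$ by induction on the height, keeping $n$ regular at $0$. Suppose $n^\tau=unY_r$ holds in heights less than $h$. Work modulo heights greater than $h$, so that height $h$ is central. Then $unY_r=e^\eta n^\tau$, where $\eta$ has height $h$ and is regular at $0$. Iterating,
\[
u^mnY_{rm}=\exp\big(\eta+\eta^\tau+\dots+\eta^{\tau^{m-1}}\big)\,n^{\tau^m}.
\]
On a given $q$-orbit in $\C^\times$, choose $p$ and $m$ so that all zeros of $Q$ and all poles of $n$ and $\eta$ lie among $qp,\dots,q^{m-1}p$. By Lemma \ref{win}, $\sum_{l<m}\eta^{\tau^l}$ is regular at $p$.

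Modulo expressions $\zeta^\tau-\zeta$, the principal part of $\eta$ at $q^lp$ is equivalent to its transform by $\tau^l$, which is a principal part at $p$. We have just seen that these transforms add up to zero. So $\eta$ is equivalent to a polynomial. Since $\tau$ acts diagonally on polynomials, $\eta=\zeta^\tau-\zeta+\kappa$, with $\zeta$ regular at $0$ and $\kappa$ an invariant polynomial. Replacing $n$ by $e^\zeta n$ and $u$ by $e^{-\kappa}u$ completes the step.

It remains to exclude a pole of $Q_in\nu_i$ at $x\in\C^\times$. In bounded height $n$ has finitely many poles. So for large $m$ the point $p=q^{-m}x$ is free and $n$ is regular there. Then $\tau^m(Q_in\nu_i)=u^mn\psi_{i+rm}$ is regular at $p$, as required.
\end{proof}

\subsection{The correspondence}
\begin{Thm}\label{main}
Let $G$ be a symmetrizable Kac--Moody group, let $t\in(\C^\times)^r$ be any twist, and let the $\La_i$ be any nonzero polynomials. For polynomials $Q_i$ with $Q_i(0)\neq0$, consider the conditions:
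\begin{enumerate}
\item[(a)] the $Q_i$ are the principal minors of a polynomial $(G,q)$-Wronskian;
\item[(b)] $Q$ is admissible and its Miura oper is $Z$-twisted;
\item[(c)] $Q$ extends to a solution of the full $QQ$-system.
\end{enumerate}

1) Conditions (a) and (b) are equivalent. When they hold, the classes of polynomial Wronskians with principal minors $Q$ form a torsor under $\Gamma$.

2) Condition (a) implies (c), with $Q_i^w=\Delta_{w\omega_i,\omega_i}(\sG)$. If no imaginary root is resonant, then (c) implies (a). In particular, for finite-dimensional $G$ the three conditions are equivalent for every twist.

3) For nonresonant $t$, classes of polynomial Wronskians with $Q_i(0)\ne0$ are in bijection with admissible tuples $Q$.
\end{Thm}
\begin{proof}
1) Assume (a), and take $n$ from Proposition \ref{gauss}. By Lemma \ref{reg}, $n$ is regular at $0$ and at all free points. Hence $\psi_{i+rm}=n^{-1}\tau^m\Psi_i$ is regular at free points, which gives (b). Two choices of $n$ differ by a $\tau$-invariant left factor that is regular at $0$, that is, by an element of $\Gamma$. Conversely, $\Gamma$ preserves polynomiality.

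Assume (b), so that $n_1\nabla=\tau n_1$ for some $n_1$. Take $(n,u)$ from Proposition \ref{normal}. Then $g=nn_1^{-1}$ satisfies $g^\tau=ug$. If $u\ne1$, the part of $\log u$ of least height is a nonzero invariant of the form $\zeta^\tau-\zeta$. This is impossible, since $\tau$ acts diagonally on Laurent expansions at $0$. So $u=1$, and (a) holds.

2) Assume (a). The coordinate $\wt Q_i$ of $\Psi_i$ along $f_i\nu_i$ solves \eqref{qq}. By Lemma \ref{back} with $u=1$, the vectors $s_i(1)^{-1}\Psi_j$ are the columns of a polynomial Wronskian with principal minors $Q'$ and twist $t'$. Iterating gives (c).

Assume (c), and that no imaginary root is resonant. By Proposition \ref{fulladm}, $Q$ is admissible. By Proposition \ref{normal} it suffices to prove the following: if $\tau n=un\nabla$ with $n,u\in\wh N_-(K)$ and $u^\tau=u$, then $u=1$.

For any $i$, let $\rho_n$ and $\kappa$ be the $f_i$-coordinates of $\log n$ and $\log u$, and let $\rho=\wt Q_i/Q_i$ come from the full system. Put $\theta=\rho_n-\rho$. Then $t_i\theta(qz)-\theta(z)=\kappa$. As in 1), this forces $\kappa=0$, and then $y_i(\theta)$ commutes with $\tau$.

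Suppose $u\ne1$, and let $\beta$ be a root of least height occurring in $\log u$. It is resonant, hence real, and we have just seen that it is not simple. So there is $i$ such that $w_i\beta$ is a positive root of smaller height. Replace $n$ by $y_i(-\theta)n$ and conjugate $u$ accordingly. This does not change the terms of least height in $\log u$. Now Lemma \ref{back}(2) gives a pair $(n',u')$ for $Q'$, and $w_i\beta$ occurs in $\log u'$. The tuple $Q'$ satisfies (c), and $t'$ has no resonant imaginary root. This step does not use $Q_i(0)\neq0$, so it can be repeated indefinitely, which is absurd.

3) Since $\Gamma=1$, Proposition \ref{normal} shows that every admissible $Q$ satisfies (a). Now apply 1).
\end{proof}

\begin{Thm}\label{coprime}
Let $(Q,\wt Q)$ be a polynomial solution of \eqref{qq} such that $Q_i(0)\ne0$ and $Q_i,\wt Q_i$ are coprime for each $i$.

1) For any twist, $Q$ comes from a polynomial Wronskian if and only if its oper is $Z$-twisted.

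2) Suppose $t^\beta q^k\ne1$ for every nonsimple positive root $\beta$ and every $k\ge0$. Then the oper is $Z$-twisted, $Q$ comes from a polynomial Wronskian, and $Q$ extends to a solution of the full $QQ$-system.
\end{Thm}
\begin{proof}
By Proposition \ref{copadm}, $Q$ is admissible, which gives 1). For 2), take $u\in\Gamma$ from Proposition \ref{normal}. By hypothesis only simple roots can occur in $\log u$. Their coordinates vanish because the $\wt Q_i$ exist, as in the preceding proof. Thus $u=1$.
\end{proof}

Coprimality is part of the definition of a nondegenerate solution in \cite{KZ2}. So the theorem applies to all nondegenerate Miura--Pl\"ucker opers, whether or not they are $W$-generic.

\subsection{Examples}
\emph{Resonance of a nonsimple root.} Let $r=2$, $a_{12}\ne0$ and $Q=(1,1)$. Modulo heights greater than two, $\wh N_-$ is the group of lower unitriangular $3\times3$ matrices, and $n\nabla=\tau n$ implies
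\[
t_2n_{32}(qz)-n_{32}(z)=\La_2,\qquad t_1t_2n_{31}(qz)-n_{31}(z)=\La_1n_{32}.
\]
Let $t_1,t_2\notin q^\Z$, so that \eqref{qq} has a polynomial solution. Suppose $t_1t_2q^k=1$ with $k\ge0$, and take $\La_1=1+z^{k+1}$ and $\La_2=1+z+\dots+z^{k+1}$. The coefficient of $z^k$ in the second equation reads $0=(t_2q^k-1)^{-1}$, so the oper is not $Z$-twisted. Thus for $SL(3)$ with $t_i\notin q^\Z$, the hypothesis of Theorem \ref{coprime}(2) is necessary for its conclusion to hold for all $\La$.

\smallskip
\emph{Resonance of an imaginary root.} Let $a_{12}=a_{21}=-2$, $\La=Q=(1,1)$ and $t_1=t_2^{-1}\notin q^\Z$. Then $t^\beta=t_1^{\pm1}$ for every real root, so $Q^w=(1,1)$ solves the full system. The two equations above have no solution, so there is no Wronskian. Hence the hypothesis in Theorem \ref{main}(2) is needed.

\smallskip
\emph{A common zero.} For $SL(3)$ and nonresonant $t$, the polynomials
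\[
Q_1=(z-1)(z-q),\qquad \wt Q_1=1,\qquad Q_2=\wt Q_2=z-1
\]
solve \eqref{qq} with $\La_1=(t_1-q^2)z-q(t_1-1)$ and $\La_2=(t_2-1)/q$. An extension would have $Q^{w_1}=(1,z-1)$ up to constants. Its second equation would equate a polynomial of positive degree with a constant. So coprimality cannot be omitted from Theorem \ref{coprime}.

\section{Counting $(G,q)$-Wronskians}\label{s5}

\subsection{Wronskians and quiver varieties}
In this section the $\La_i$ and $Q_i$ are monic with nonzero constant terms, of degrees $\lambda_i$ and $d_i$. Put $|d|=\sum d_i$. We call $\La$ \emph{separated} if no two roots of $\prod\La_i$ have ratio $q^m$ with $m\ne0$.

Let $\cB$ be the variety of pairs $(\La,t)$ with $t\in\C^r$. Let $X_d$ be the set of admissible triples $(\La,t,Q)$ with all $t_i\ne0$. Near a point of $X_d$, choose windows containing all zeros of $Q$, and a small disc around the first point of each. Holomorphy of $\psi_k$ on such a disc is the vanishing of Weierstrass remainders, and these equations make $X_d$ an analytic space.

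The proofs of Lemmas \ref{reg} and \ref{win}(1,2) work with coefficients in a local Artinian $\C$-algebra. Hence this structure does not depend on the windows. For fixed nonresonant $t$, the same is true of Proposition \ref{normal} and of the first paragraph of the proof of Theorem \ref{main}. So the fiber $X_d(\La,t)$, with its multiplicities, parametrizes the polynomial Wronskians $(Q,n)$.

Choose positive integers $n_i$ with $n_ia_{ij}=n_ja_{ji}$. Choose a graph with $n_i$ vertices over each node $i$ and no edges between vertices over the same node, such that every vertex over $j\ne i$ is joined to the vertices over $i$ by $-a_{ji}$ edges in total. For a symmetric matrix take $n_i=1$. Let $\fM(\mathbf v,\mathbf w)$ be the quiver varieties of this graph \cite{N1}. Fix $\mathbf w$ whose entries over $i$ add up to $\lambda_i$, and put
\[
E(\lambda,d)=\sum_{\mathbf v}\chi\big(\fM(\mathbf v,\mathbf w)\big),
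\]
where the entries of $\mathbf v$ over $i$ add up to $d_i$. These Euler characteristics are given explicitly by Hausel's formula \cite{Hau}.

\begin{Thm}\label{count}
Let $t$ be nonresonant. Then $X_d(\La,t)$ is finite. If $\La$ is separated, it is a local complete intersection of length $E(\lambda,d)$. For arbitrary $\La$, its primitive points have total multiplicity at most $E(\lambda,d)$.
\end{Thm}

\subsection{Local equations}
\begin{Lem}\label{sep}
Let $\La$ be separated. Then every admissible $Q$ is primitive. Moreover, if a tuple $Q$ satisfies $Q_i(z)Q_i(qz)\mid P_i$ for all $i$, then $Q=(1,\dots,1)$.
\end{Lem}
\begin{proof}
Let $p\in\C^\times$. Suppose that a finitely supported sequence of integers $\delta_k\ge0$ vanishes for $k\le r$ and satisfies
\[
\delta_k+\delta_{k+r}\le\ord_p\La_k-\sum_{k<l<k+r}a_{lk}\delta_l .
\]
Then it is zero. Otherwise let $k_0,k_1$ be the least and greatest indices in its support. Both $\La_{k_0-r}$ and $\La_{k_1}$ vanish at $p$, which gives two different roots of $\prod\La_i$ on one orbit.

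For the first claim take $p$ free and $\delta_k=\ord_p\psi_k\le\ord_pQ_k$. The inequality follows from \eqref{wedge} and Lemma \ref{prod}(2). For the second take $p$ free and $\delta_k=\ord_pQ_k$.
\end{proof}

\begin{Lem}\label{lci}
Let $Q_k$ ($k\le L+r$) and $\La_k$ ($k\le L$) be germs of holomorphic functions of $z$ at $p$, depending holomorphically on parameters. Suppose that at the base value of the parameters these germs are nonzero, $Q_k(p)\ne0$ for $k\le r$ and for $k>L$, and all $\psi_k$ are regular and nonzero at $p$. Then holomorphy of all the $\psi_k$ near $p$ is defined by $\sum_k\ord_pQ_k$ equations on the parameters, the orders being taken at the base value.

In particular, near a primitive point $X_d$ is defined by $|d|$ equations.
\end{Lem}
\begin{proof}
We define holomorphic matrices $g_k\in\iota_k(SL_2)$ recursively. Let $F_k$ be the highest coordinate of $h_0g_1\cdots g_{k-1}f_k\nu_k$. Weierstrass division gives
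\[
Q_{k+r}-\La_kF_k=\xi_kQ_k+R_k,
\]
where $R_k$ is a polynomial in $z$ of degree less than $\ord_pQ_k$. The first column of $g_k$ will be $(\xi_k,\La_k)$. Modulo the coefficients of $R_1,\dots,R_{k-1}$, Lemma \ref{prod}(1) gives
\[
\psi_{k+r}=h_0g_1\cdots g_{k-1}\big((\xi_k+R_k/Q_k)\nu_k+\La_kf_k\nu_k\big).
\]
This is valid over nonreduced rings too, since it specializes an identity of rational functions of the matrix entries whose denominators are products of the $Q_l$. Hence $\psi_{k+r}$ is holomorphic exactly when $R_k=0$. At the base value $\psi_{k+r}(p)\ne0$, so one of $\xi_k,\La_k$ is a unit, and the column can be completed to $g_k$. The coefficients of the $R_k$ are the required equations.
\end{proof}

\subsection{Properness}
\begin{Lem}\label{vac}
If all $\La_i=1$ and $t$ is nonresonant, the only admissible tuple is $Q=(1,\dots,1)$.
\end{Lem}
\begin{proof}
Suppose $d\ne0$. By Theorem \ref{main}, $Q$ extends to a solution $(Q^w)$ of the full system. Each $Q^w$ is admissible for a nonresonant twist. Setting $z=0$ in \eqref{qq} shows inductively that $Q^w_i(0)\ne0$. Comparing degrees shows that a B\"acklund transformation acts on $\sum d_j\ca_j$ by a simple reflection. Replace $Q$ by a tuple $Q^w$ of least total degree. Then $d\ne0$ and $\sum_jd_ja_{ji}\le0$ for all $i$.

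Choose positive integers $\epsilon_i$ with $\epsilon_ja_{ij}=\epsilon_ia_{ji}$, and a connected component $J$ of the support of $d$. Put $\beta=\sum_{j\in J}\epsilon_jd_j\alpha_j$. Then $\langle\beta,\ca_i\rangle\le0$ for all $i$, so $2\beta$ is an imaginary root \cite[Theorem 5.4]{Kac}. We show that it is resonant by multiplying the Bethe equations. Since $Q$ may be degenerate, we first perturb it locally.

Consider a window from $p$ to $q^mp$ with no free interior point. By Lemmas \ref{sep} and \ref{lci}, near $p$ we have $Q_{k+r}=\Delta_k(h_0g_1\cdots g_k)$ for $k\le rm$, where
\[
g_k=\iota_k\mat{\xi_k(z)}{-1/\La_k}{\La_k}0
\]
and the $\La_k$ are nonzero constants. Regard $A_{k+r}=\Delta_k(g_1\cdots g_k)$ as a polynomial in independent variables $\xi_1,\dots,\xi_k$, and put $A_1=\dots=A_r=1$.

The $A_{k+r}$ are irreducible and pairwise nonproportional, by induction. Indeed, $A_{k+r}$ is $\xi_kA_k$ plus a polynomial in the earlier variables. So it can be reducible only if it is divisible by a nonconstant $A_k$. By \eqref{locqq} with $h_0=1$, this $A_k$ would divide some $A_l$ with $k<l<k+r$, which the induction hypothesis excludes.

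Replace $\xi_k(z)$ by $\xi_k(z)+c_k$, for small constants $c_k$. The common zeros of two of the resulting germs $Q_k^c$ have codimension at least two in $(z,c)$. So for generic $c$ no two of them have a common zero near $p$. By Lemma \ref{prod}(1) they satisfy \eqref{locqq} with holomorphic $\psi'_k$. Therefore $Q^c_{k-r}P^c_k/(Q^c_{k+r}P^c_{k-r})=-1$ at each zero of $Q^c_k$.

Do this for every string of zeros. Let $\bar Q_i$ be the monic polynomial whose roots are the perturbed roots of $Q_i$, and form $\bar P_i$ from the $\bar Q_j$. The ratios $Q^c_{i+rl}(z)/\bar Q_i(q^lz)$ tend to $1$ uniformly near $p$ as $c\to0$. Hence at each root $x$ of $\bar Q_i$,
\begin{equation}\label{bethe}
t_i\,\frac{\bar Q_i(x/q)\,\bar P_i(x)}{\bar Q_i(qx)\,\bar P_i(x/q)}\longrightarrow-1,
\end{equation}
and all the factors are nonzero. Raise this to the power $\epsilon_i$ and multiply over all $i\in J$ and all roots $x$. The factors $\bar Q_i(x/q)/\bar Q_i(qx)$ multiply to $(-q)^{-d_i^2}$. Roots $x,y$ at adjacent nodes $i<j$ contribute a power of
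\[
\frac{x-y}{x/q-y}\cdot\frac{qy-x}{y-x}=q .
\]
So the product equals $\pm q^et^\beta$, with $e$ independent of $c$. Thus $t^{2\beta}\in q^\Z$, a contradiction.
\end{proof}

When $t_i=0$, equation \eqref{qq} says that
\begin{equation}\label{zero}
Q_i(qz)\mid P_i .
\end{equation}
Then, for $k\equiv i \pmod r$, a zero of $Q_{k+r}$ at $p$ forces a zero at $p$ of $\La_k$ or of some $Q_l$ with $k<l<k+r$. Suppose \eqref{zero} holds for all $i$. Following this chain, we see that every nonzero root of a $Q_i$ has the form $q^ma$, with $a$ a root of $\prod\La_j$ and $0\le m\le|d|$.

\begin{Lem}\label{proper}
Consider a sequence in $X_d$ whose twists either converge to a nonresonant twist, or are nonresonant and converge to $0\in\C^r$. There is a constant $C$ such that, for every term, each root $x$ of $\prod Q_i$ satisfies $C^{-1}\le|x/a|\le C$ for some root $a$ of $\prod\La_i$.
\end{Lem}
\begin{proof}
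Otherwise, after passing to a subsequence and rescaling $z$, some $Q_i$ vanishes at $1$ while all roots of the $\La_j$ tend to $0$ or $\infty$. Multiply the polynomials by constants so that, along a further subsequence, they have nonzero limits. The limits of the $\La_j$ are monomials.

In the first case Lemma \ref{win}(2,3) gives a counterexample to Lemma \ref{vac}. In the second case the $\wt Q_i$ are polynomials by Theorem \ref{main}, and we normalize them in the same way. The limit of \eqref{qq} is \eqref{zero} for all $i$, which excludes a root at $1$.
\end{proof}

Call $(\La,t)$ \emph{good} if $\La$ is separated and $t$ is nonresonant. Good points are dense in $\cB$ in the classical topology.

\begin{Prop}\label{cycle}
For nonresonant $t$ the fiber $X_d(\La,t)$ is finite. At good points it is a local complete intersection of constant length $N=N(\lambda,d)$, and its cycle is the value of a rational map $c_d:\cB\dashrightarrow\operatorname{Sym}^N\C^{|d|}$. This map is regular at good points and at all points $(\La,0)$. The points of the cycle $c_d(\La,0)$ have nonzero roots and satisfy \eqref{zero} for all $i$.
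\end{Prop}
\begin{proof}
Admissibility can be tested on windows with $m\le|d|+1$, so $X_d$ is constructible. By Lemma \ref{win}(3) it is closed in the space of triples with $t_i\neq 0$ and $Q_i(0)\ne0$. It is therefore an algebraic set. By Lemma \ref{proper} it is proper over a classical neighborhood of any point with nonresonant $t$. It is finite there, because the fibers lie in an affine space.

Near a good point, Lemmas \ref{sep} and \ref{lci} show that $X_d$ is a relative local complete intersection, hence flat. So its fiber cycles vary holomorphically. They agree with the rational map defined by the components of $X_d$ that dominate $\cB$, taken with their multiplicities.

By Lemma \ref{proper}, the coordinates of $c_d$ are bounded near $(\La,0)$. A locally bounded rational function on a smooth variety is regular. The same lemma keeps the roots away from $0$, and \eqref{zero} follows by passing to the limit in \eqref{qq}.
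\end{proof}

\subsection{The limit of zero twist}
We record the limiting cycles in a formal series
\[
\cX(\La)=\sum_dc_d(\La,0)=\sum_Qm_Q[Q],\qquad [Q][Q']=[(Q_iQ_i')_i].
\]
Its constant term is $1$.

\begin{Prop}\label{mult}
For separated $\La'$ and $\La''$ we have $\cX(\La'\La'')=\cX(\La')\cX(\La'')$.
\end{Prop}
\begin{proof}
Write $f_\eps(z)=\eps^{\deg f}f(z/\eps)$, and put $\La=\La'\La''_\eps$. Fix a nonresonant $t$. By Lemma \ref{proper}, for small $\eps$ every admissible $Q$ factors uniquely as $Q'Q''_\eps$, with the roots of $Q'$ and $Q''$ in a fixed compact annulus. Let $d'$ and $d''$ be their degrees.

Use the coordinate $z$ on windows containing roots of $Q'$, and $z/\eps$ on the others. After removing constant factors, the germs $Q_k,\La_k$ are holomorphic in $(\eps,Q',Q'')$ at $\eps=0$. By Lemma \ref{win}(2), the equations at $\eps=0$ define
\[
X_{d'}(\La',t')\times X_{d''}(\La'',t),\qquad t_i'=t_iq^{\lambda_i''-\sum_ja_{ji}d_j''}.
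\]
This is finite and consists of primitive points. By Lemma \ref{lci} we have $|d|$ equations in $|d|$ unknowns, so multiplicities are conserved. Thus, as $\eps\to0$, the cycle of pairs $(Q',Q'')$ tends to $\sum c_{d'}(\La',t')\times c_{d''}(\La'',t)$.

Now push $c_d(\La,t)$ forward by $Q\mapsto\big(Q_i(z),\,Q_i(\eps z)/Q_i(0)\big)_i$. The result is a rational function of $(\eps,t)$. It is bounded near $(0,0)$ by Lemma \ref{proper}, hence regular there. We compute its value in two ways. Letting first $\eps\to0$ and then $t\to0$ gives the image of $\sum c_{d'}(\La',0)\times c_{d''}(\La'',0)$ under the injective map
\[
(Q',Q'')\mapsto\big(z^{d_i''}Q_i',\ Q_i''/Q_i''(0)\big)_i .
\]
Next put $t=0$ first. By \eqref{zero}, the points of $c_d(\La,0)$ are products $Q'Q''_\eps$, with $(Q',Q'')$ in a finite set independent of $\eps$. By continuity the cycle of these pairs is constant for small $\eps\neq 0$, and its image under the same map is the value at $(0,0)$.

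Hence $\cX(\La'\La''_\eps)=\cX(\La')\cX(\La''_\eps)$ in degree $d$ for small $\eps$. Both sides are regular in $\eps\in\C^\times$, so we may put $\eps=1$.
\end{proof}

Fix a node $i$ and monic polynomials $R=(R_j)_{j\ne i}$. The \emph{$R$-part} of a series consists of its terms with $Q_j=R_j$ for $j\ne i$, regarded as a combination of symbols $[Q_i]$. Let $P$ be the polynomial $P_i$ formed from $\La$ and $R$, made monic. For a monic $D$ with $D(z)D(qz)\mid P$, let $P_D$ be the monic quotient. Put
\[
\sigma(P)=\prod_{P(x)=0}\big(1+[z-qx]\big),
\]
where roots are repeated according to multiplicity. A series has \emph{property $(S_i)$} if each of its $R$-parts is a rational linear combination of the elements $[D]\sigma(P_D)$. This is the analogue of lying in the kernel of the $i$-th screening operator \cite{FM}.

\begin{Prop}\label{screen}
For separated $\La$, the series $\cX(\La)$ has property $(S_i)$ for every $i$.
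\end{Prop}
\begin{proof}
Property $(S_i)$ relates different degrees of $Q_i$. To see them all in one family, we add many singularities at the node $i$.

We may assume that the roots of $R$ lie on the orbits of the roots of $\La$, since otherwise the $R$-part is zero. Choose integers $e,\tilde e$ large compared with $\deg P$. Let $B$ be a variable monic polynomial of degree $e+\tilde e-\deg P\ge e$. Write $\La B$ for $\La$ with $\La_i$ multiplied by $B$. Take $d_i=e$ and $d_j=\deg R_j$. Consider the twists with $t_i=\theta$ and $t_j=0$ for $j\neq i$. Let $\Sigma$ be the Zariski open set of pairs $(\theta,B)$ such that $c_d$ is regular at $(\La B,t)$ and $\theta\ne q^m$ for $|m|\le e+\tilde e$. It contains all points $(0,B)$ with $B(0)\ne0$.

\smallskip
\emph{Step 1: the other nodes are frozen.} Let $(\theta,B)\in\Sigma$ with $\theta\notin\{0\}\cup q^\Z$, and let $Q$ be a point of the corresponding cycle. It is a limit of admissible tuples at good points. Pass to the limit in the equations of the full system for $w=1$ and $w=w_i$, normalizing the polynomials as in Lemma \ref{proper}. We find that the $i$-th equation \eqref{qq} has a polynomial solution $\wt Q_i$. Since $t_j$ and $t^{w_i\alpha_j}$ tend to zero, we also find that \eqref{zero} holds for $j\ne i$, both for $Q$ and for $Q$ with $Q_i$ replaced by $\wt Q_i$.

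We claim that the roots of $Q_j$, $j\ne i$, lie on the orbits of the roots of $\La B$. Suppose one lies on another orbit, and choose $p$ on that orbit before all zeros of $Q$. Let $k\not\equiv i\pmod r$ be least with $Q_k(p)=0$, and let $l\equiv i \pmod r$ satisfy $k-r<l<k$. The two versions of \eqref{zero} give $Q_l(p)=\wt Q_l(p)=0$. Then $P_{l-r}(p)=0$ by \eqref{qq}, contrary to the choice of $k$.

On $\Sigma$, the map $c_d$ is the family of fibers of an effective cycle $\sum m_CC$, with each $C$ irreducible, finite and dominant over $\Sigma$. The claim leaves only countably many ways to express the roots of $(Q_j)_{j\neq i}$ through those of $\La B$, so one of them holds identically on $C$. Hence either $(Q_j)_{j\ne i}$ is constant on $C$, or at every point of $C$ it has a root on the orbit of a root of $B$.

Fix $B_0$ whose roots lie on distinct orbits in $\C^\times$, different from those of the roots of $\La$. Then the $R$-part of $c_d(\La B_0,0)$ comes exactly from the components $C$ on which $(Q_j)_{j\neq i}\equiv R$.

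\smallskip
\emph{Step 2: the rank one problem.} Let $\cY(P)$ be the scheme over $\Sigma$ of pairs of monic polynomials $U,\wt U$, of degrees $e,\tilde e$, such that
\[
\theta\,U(z)\wt U(qz)-U(qz)\wt U(z)=(\theta q^{\tilde e}-q^e)PB .
\]
The Wronski map defined by the left side is graded. Comparing lowest terms shows that only $(z^e,z^{\tilde e})$ maps to a monomial. So this map is finite, and it is flat because source and target are smooth of the same dimension. Thus $\cY(P)$ is finite and flat over $\Sigma$. The polynomial $\wt U$ is determined by the other data, and the components $C$ singled out in Step 1 are components of $\cY(P)$.

At a general point of a component of $\cY(P)$, the polynomial $D=\gcd(U,\wt U)$ satisfies $D(z)D(qz)\mid PB$ with $B$ general. Hence $D(z)D(qz)\mid P$. For each such $D$, multiplication by $D$ embeds $\cY(P_D)$, formed with degrees $e-\deg D$ and $\tilde e-\deg D$, into $\cY(P)$.

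The locus of coprime pairs in $\cY(P_D)$ is irreducible if it is nonempty. By flatness it suffices to check this for $\theta\ne0$. Consider the jets of order $\deg P$ of $(U,\wt U)$ at the points $x$ and $qx$, where $x$ runs over the roots of $P_D$. Since the degrees are large, these jets can be prescribed arbitrarily. Given a jet at $x$ with nonzero value, divisibility by $P_D$ at $x$ imposes $\ord_xP_D$ independent linear conditions on the jet at $qx$. The links $x\to qx$ form no cycle. So the pairs that are nonzero at all these points form a tower of open subsets of affine bundles, and the coprime locus is open in this tower.

The components of $\cY(P)$ are therefore the closures $C_D$ of the nonempty loci where the gcd equals $D$. For such $D$, the cycle of $\cY(P_D)$ is a positive multiple of $C_D$ plus a combination of the $C_{D'}$ with $D'$ a proper multiple of $D$. By triangularity, each $C_D$ is a rational combination of the cycles of the schemes $\cY(P_{D'})$.

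\smallskip
\emph{Step 3: specialization.} At $\theta=0$, the scheme $\cY(P_D)$ parametrizes factorizations of $P_DB$. Its fiber cycle at $(0,B_0)$ is thus the degree $e$ part of $[D]\sigma(P_D)\sigma(B_0)$. By Steps 1 and 2, the $R$-part of $c_d(\La B_0,0)$ is the degree $e$ part of $\sum_D\kappa_D[D]\sigma(P_D)\sigma(B_0)$, for some rational numbers $\kappa_D$.

Now consider a single singularity $\La_i=z-b$. The part of its series with $Q_j=1$ for $j\neq i$ is $1+[z-qb]$. Indeed, \eqref{zero} allows no other terms. For $Q_i=z-x$, regularity of $\psi'_{i+2r}$ at $x/q$ is the linear equation $t_i(x-b)=x-qb$, and its solution is admissible by Proposition \ref{copadm}. So $[z-qb]$ has coefficient one.

Let $\cX_R$ be the $R$-part of $\cX(\La)$. By Proposition \ref{mult}, the $R$-part of $\cX(\La B_0)$ is $\cX_R\,\sigma(B_0)$. Hence
\[
\Big(\cX_R-\sum_D\kappa_D[D]\sigma(P_D)\Big)\sigma(B_0)
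\]
vanishes in degree $e$. The terms of the first factor have degree at most $\deg P\le e$. The second factor has terms of every degree up to $e$, and their roots lie on other orbits. So the first factor is zero.
\end{proof}

\subsection{Proof of Theorem \ref{count}}
Let $\La$ be separated. A series with finitely many terms in each degree and with all the properties $(S_i)$ is determined by its constant term. Indeed, let $[Q]$ be a term of least total degree in a nonzero difference of two such series. For each $i$, it is a term of least degree in a combination of the elements $[D]\sigma(P_D)$, so $Q_i$ is one of the $D$. Thus $Q_i(z)Q_i(qz)\mid P_i$ for all $i$, and $Q=(1,\dots,1)$ by Lemma \ref{sep}.

We construct a second such series, following \cite{N2}. A point of $\fM(\mathbf v,\mathbf w)$ is given by spaces $\mathsf V_a,\mathsf W_a$, with maps in both directions along each edge and between $\mathsf V_a$ and $\mathsf W_a$. The moment map equations say that
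\[
\mathsf V_a\xrightarrow{\ \mathrm{out}_a\ }\mathsf W_a\oplus\bigoplus_{\text{edges }a-b}\mathsf V_b\xrightarrow{\ \mathrm{in}_a\ }\mathsf V_a
\]
is a complex. Stability means that no nonzero invariant subspace of $\mathsf V$ is killed by the maps to $\mathsf W$; it makes $\mathrm{out}_a$ injective. Replacing $\mathsf V_a$ by the image of $\mathrm{in}_a$ gives a stable point at which $\mathrm{in}_a$ is surjective. The points lying over a given such point, with $\dim\mathsf V_a$ larger by $m$, form the Grassmannian of $m$-planes in its space $\ker\mathrm{in}_a/\operatorname{im}\mathrm{out}_a$ \cite[\S4]{N1}.

Grade the spaces $\mathsf W_a$ by $\C^\times$ so that the degrees occurring over $i$ are the roots of $\La_i$. Consider the points admitting a $\C^\times$-grading of $\mathsf V$ of the following kind. The maps $\mathsf V_a\to\mathsf W_a$, and the maps from vertices over $i$ to vertices over $j>i$, send degree $x$ to degree $x/q$. The opposite maps preserve degrees. These are the fixed points of an element of a torus acting on $\fM(\mathbf v,\mathbf w)$, so they have the same Euler characteristic as $\fM(\mathbf v,\mathbf w)$. By stability the grading is unique. Let $Q_i$ be the monic polynomial whose roots are the degrees occurring in the spaces $\mathsf V_a$ over $i$. Let $\fM_Q$ be the locus with given $Q$, and put $\mathcal E=\sum_Q\chi(\fM_Q)[Q]$.

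Add up the complexes of the vertices over $i$. The piece whose middle term has degree $x$ has dimensions $\ord_xQ_i(qz)$, $\ord_xP_i$ and $\ord_xQ_i$. These vertices are pairwise nonadjacent, so the reduction above can be made at all of them at once. It leads to a fixed point with some polynomial $Q_i=D$, at which the middle cohomology has dimension $\ord_xP_D$ in degree $x$. The fixed points over it are given by graded subspaces of the cohomology at each vertex, and a line of degree $x$ multiplies $Q_i$ by $z-qx$. Euler characteristics of Grassmannians are binomial coefficients, so this fiber contributes $[D]\sigma(P_D)$. Hence $\mathcal E$ has property $(S_i)$.

Both series have constant term $1$, so $\cX(\La)=\mathcal E$ by Proposition \ref{screen}. Summing the coefficients in degree $d$ gives $N(\lambda,d)=E(\lambda,d)$. Together with Proposition \ref{cycle}, this proves the first two claims of the theorem.

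Finally, let $\La$ be arbitrary. By Lemma \ref{lci}, a primitive point of $X_d(\La,t)$ is an isolated solution of $|d|$ equations in $|d|$ unknowns. Its multiplicity is conserved when $\La$ is moved to a nearby separated tuple, which gives the last claim. \qed

\subsection{Example}
Let $a_{12}=a_{21}=-a<0$, $\La=(z-1,1)$ and $Q=(z-x,z-y)$. The algebra is of finite type for $a=1$, affine for $a=2$, and indefinite for $a\ge3$. The Bethe equations, which set the left side of \eqref{bethe} equal to $-1$, reduce to
\[
t_1t_2q^{a-1}(x-1)=x-q,\qquad t_2(qy-x)^a=q(y-x)^a .
\]
For nonresonant $t$ they have exactly $a$ solutions. This agrees with Theorem \ref{count}, since the quiver variety is $T^*\mathbb P^{a-1}$.

\end{document}
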